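\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Short proofs of Saito vanishing]{Short proofs of the Saito vanishing theorem and of its logarithmic version}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
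We prove Kim's vanishing theorem for logarithmic de Rham complexes without an $L^2$-Dolbeault resolution, and Saito's vanishing theorem without coverings or induction on the dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theory of mixed Hodge modules \cite{Sai88,Sai90} comes with a vanishing theorem that includes those of Kodaira, Akizuki--Nakano and Koll\'ar.

\begin{theo}[{\cite[\S2.g]{Sai90}}]\label{saito}
If $\cM$ is a graded polarizable mixed Hodge module on a complex projective variety $X$ and $\cL$ is an ample line bundle, then
\[
\HH^l\big(X,\gr_p\DR_X(\cM)\otimes\cL\big)=0\qquad\text{for all }l>0,\ p\in\mathbb Z.
\]
\end{theo}

Kim \cite{Kim} derived this from an analytic result on compact K\"ahler manifolds, Theorem \ref{main} below, which is the main theorem of that paper. We give short proofs of both statements in full generality. The two proofs are independent of each other.

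As Kim observes, proofs of Theorem \ref{saito} tend to mirror proofs of Kodaira vanishing. Saito's argument, explained in \cite{Pop}, follows Ramanujam. Schnell's \cite{Sch16} follows Esnault--Viehweg, and Kim's follows Kodaira. Ours mirrors the deduction of Kodaira vanishing from Grauert--Riemenschneider vanishing on the affine cone. We pull $\cM$ back to the total space of $\cL^{-1}$, contract the zero section, and use that coherent sheaves on an affine variety have no higher cohomology.

\subsection{Vanishing for logarithmic de Rham complexes}

Let $\Xb$ be a compact K\"ahler manifold of dimension $n$, let $D=\sum_{j=1}^\nu D_j$ be a simple normal crossing divisor, and let $E$ be a complex polarized variation of Hodge structures on $X=\Xb\setminus D$. For $\alpha\in\mathbb R^\nu$, write $E_\alpha$ for the Deligne extension whose residue along $D_j$ has eigenvalues in $[-\alpha_j,-\alpha_j+1)$. Its Hodge bundles $E^{p,q}_\alpha$ form complexes
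\[
\gr^p\DR_{(\Xb,D)}(E_\alpha)=\Big[E_\alpha^{p,q}\to\Omega^1_{\Xb}(\log D)\otimes E_\alpha^{p-1,q+1}\to\cdots\to\Omega^n_{\Xb}(\log D)\otimes E_\alpha^{p-n,q+n}\Big],
\]
which we place in degrees $-n,\dots,0$.

\begin{theo}[{\cite[Theorem 1.2]{Kim}}]\label{main}
Let $\cL$ and $B$ be line bundles on $\Xb$, with $B$ nef. Suppose that $\cL+\sum\alpha_jD_j$ carries a smooth hermitian metric whose curvature is semi-positive and has at least $n-t$ positive eigenvalues at every point. Then
\[
\HH^l\big(\Xb,\gr^p\DR_{(\Xb,D)}(E_\alpha)\otimes\cL\otimes B\big)=0\qquad\text{for all }l>t,\ p\in\mathbb Z.
\]
\end{theo}

The case $t=0$, $B=\cO_{\Xb}$ is the statement for ample $\cL+\sum\alpha_jD_j$ \cite[Theorem 1.3]{Kim}.

The idea is that these groups never have to be identified with $L^2$-cohomology. For suitable singular metrics, the Dolbeault forms of the complex satisfy
\begin{equation}\label{sandwich}
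C^\infty(\Xb)\ \subset\ L^2(X,\text{singular metrics})\ \subset\ L^1(\Xb,\text{smooth metrics}).
\end{equation}
Represent a class by a form $u$ that is harmonic for \emph{smooth} metrics on $\Xb$. The Bochner inequality shows that $u$ is a limit of exact forms in the middle space, hence in $L^1$. Since $u$ is bounded and orthogonal to all exact forms, it is zero.

\subsection{Comparison with previous results}

The closest arguments for Theorem \ref{main} are those of Huang--Liu--Wan--Yang \cite{HLWY} for trivial coefficients, Deng--Hao \cite{DH} for tame harmonic bundles with nilpotent residues and $\alpha=0$, and Kim \cite{Kim}. Each resolves the holomorphic complex by sheaves of $L^2$-forms. In \cite{Kim} this takes a bound on the Higgs field, a local $L^2$-existence theorem on punctured polydiscs, and a computation of the sheaves of holomorphic $L^2$-forms. A global existence theorem then finishes the proof. We replace the first three steps by \eqref{sandwich} and the last by a cutoff argument. We still rely on the nilpotent orbit theorem, which is needed to state the result, and on the growth of the Hodge norm that accompanies it.

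The shape of our metrics is taken from those three papers, and the treatment of partial positivity goes back to Girbau (see \cite[VII.4]{Dem}). The K\"ahler identities for Higgs bundles are Simpson's \cite{Sim}, and the cutoff argument is that of Andreotti--Vesentini \cite{AV}. Poincar\'e cutoffs and harmonic representatives are also used together, for an extension problem, in \cite{Ber}.

For Theorem \ref{saito}, the proofs in \cite{Sai90,Sch16} use cyclic coverings. Kim's uses the structure theorem for Hodge modules, resolution of singularities and a logarithmic comparison theorem. The short proof of Davis--Vilonen \cite{DV23}, which gives a more general statement, is an induction based on their semi-continuity theorem for twisted Hodge modules. We use none of these tools. Our one deep input, shared with all these proofs, is Saito's direct image theorem. Lemma \ref{local} is a version of Steenbrink's vanishing theorem \cite{Ste}; see \cite[\S9]{KS} and \cite[\S3]{Hia} for Hodge module treatments. In \cite{Hia} such a statement is deduced from Theorem \ref{saito}, while we go in the opposite direction. Passing to the cone is a classical device, and it is combined with perverse sheaves in mixed characteristic in \cite{Bha}.

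\section{Preliminaries}

\subsection{Complex polarized variations of Hodge structures}

Such a variation is a smooth bundle $E=\bigoplus_{p+q=w}E^{p,q}$ with a flat connection
\[
\nabla=\de+\db+\theta+\varphi
\]
and a flat hermitian form $Q$. The operators $\de$ and $\db$ have types $(1,0)$ and $(0,1)$ and preserve the summands. The $(1,0)$-form $\theta$ lowers $p$ by one, and the $(0,1)$-form $\varphi$ raises it by one. The summands are $Q$-orthogonal, and the Hodge metric $h_E=\bigoplus(-1)^qQ|_{E^{p,q}}$ is positive definite.

Flatness of $Q$ implies that $\de+\db$ is the Chern connection of $(E^{p,q},\db,h_E)$, and that $\varphi=\sum\theta_j^*\,d\bar z_j$ if $\theta=\sum\theta_j\,dz_j$. The subbundles $F^p=\bigoplus_{p'\ge p}E^{p',w-p'}$ are holomorphic for $\db+\varphi$, and $F^p/F^{p+1}=(E^{p,q},\db)$.

\subsection{Growth of the Hodge norm}

Choose sections $\sigma_j$ of $\cO_{\Xb}(D_j)$ cutting out $D_j$, and smooth metrics on these bundles. For $a\in\mathbb R^\nu$ put $|\sigma|^a=\prod_j|\sigma_j|^{a_j}$, where a real number $a$ stands for $(a,\dots,a)$. We write $f\lesssim g$ if $f\le Cg$ locally on $\Xb$. Let $F^pE_\alpha$ be the sheaf of sections of $E_\alpha$ that lie in $F^p$ over $X$.

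We quote the following result of Deng \cite[Theorem A and \S3.2]{Den}, which builds on work of Schmid, Simpson, Mochizuki and Sabbah--Schnell.

\begin{theo}\label{orbit}
For every complex polarized variation $E$ on $X$ and every $\alpha\in\mathbb R^\nu$:
\begin{enumerate}
\item $F^pE_\alpha$ and $E_\alpha^{p,q}=F^pE_\alpha/F^{p+1}E_\alpha$ are locally free;
\item each local section $e$ of $E_\alpha$ satisfies $|e|_{h_E}\lesssim|\sigma|^{-\alpha-\eps}$ for all $\eps>0$.
\end{enumerate}
\end{theo}

Put $G=\bigoplus_pE^{p,q}_\alpha$. Over $X$ it is identified with $E$ as a smooth bundle.

\begin{lemm}\label{growth}
There is $\delta>0$ such that local sections $e$ of $G$ and $e^*$ of $G^*$ satisfy
\[
|e|_{h_E}\lesssim|\sigma|^{-\alpha-\eps}\quad\text{for all }\eps>0,\qquad |e^*|_{h_E}\lesssim|\sigma|^{\alpha-1+\delta}.
\]
\end{lemm}

\begin{proof}
A section of $E^{p,q}_\alpha$ lifts locally to $F^pE_\alpha$, and over $X$ it is the orthogonal projection of its lift. This gives the first bound.

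The residue of $(E_\alpha)^*$ along $D_j$ has finitely many eigenvalues, all in $(\alpha_j-1,\alpha_j]$. For small $\delta>0$ they lie in $[\alpha_j-1+2\delta,\alpha_j+2\delta)$, so $(E_\alpha)^*=(E^*)_{1-\alpha-2\delta}$. By Theorem \ref{orbit}(2) for the dual variation $E^*$, with $\eps=\delta$, sections of $(E_\alpha)^*$ obey the second bound. Finally, a functional on $E^{p,q}_\alpha$ is a functional on the subbundle $F^pE_\alpha$, so it extends locally to $E_\alpha$. Its norm is at most that of the extension.
\end{proof}

\subsection{K\"ahler identities}

Let $\omega$ be a K\"ahler form on $X$ and $\Lambda$ the adjoint of $\omega\wedge$. Suppose that a real $(1,1)$-form $\beta$ has eigenvalues $\lambda_1,\dots,\lambda_n$ with respect to $\omega$. Then $[\beta,\Lambda]$ is diagonal on $k$-forms, with eigenvalues $\sum_{J}\lambda_j+\sum_{K}\lambda_j-\sum_{j=1}^n\lambda_j$, where $J,K\subset\{1,\dots,n\}$ and $|J|+|K|=k$ \cite[VI.5]{Dem}. In particular, on $k$-forms,
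\begin{equation}\label{linear}
[\omega,\Lambda]=k-n,\qquad [\beta,\Lambda]\le\tr_\omega\beta\quad\text{if }\beta\ge0.
\end{equation}

Let $A$ be a hermitian holomorphic line bundle on $X$ with curvature form $\Theta$, by which we always mean $i$ times the Chern curvature. Extend $\de$ and $\db$ to $E\otimes A$ using the Chern connection of $A$, and set $\eth=\db+\theta$. Stars denote formal adjoints. The next inequality is known (see \cite{Sim,DH}), and we recall its proof.

\begin{lemm}\label{bochner}
We have $\eth^2=0$, and every smooth compactly supported $E\otimes A$-valued form $u$ satisfies
\[
\|\eth u\|^2+\|\eth^*u\|^2\ge\big([\Theta,\Lambda]u,u\big).
\]
\end{lemm}

\begin{proof}
Put $\eth'=\de+\varphi$, so that $i(\eth+\eth')^2=\Theta$. Give weight $r+p$ to $(r,s)$-forms with values in $E^{p,q}\otimes A$. Then $\eth$ preserves the weight, while $\eth'$ and $\Theta$ raise it by one. Hence $\eth^2=0$ and $i(\eth\eth'+\eth'\eth)=\Theta$.

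The usual K\"ahler identities read $[\Lambda,\db]=-i\de^*$ and $[\Lambda,\de]=i\db^*$. Commuting them with the function $2\operatorname{Re}z_j$ gives $[\Lambda,d\bar z_j\wedge]=i(dz_j\wedge)^*$ and $[\Lambda,dz_j\wedge]=-i(d\bar z_j\wedge)^*$. Multiplying by $\theta_j^*$ and $\theta_j$ respectively and summing, we get $[\Lambda,\varphi]=i\theta^*$ and $[\Lambda,\theta]=-i\varphi^*$. Thus $\eth^*=-i[\Lambda,\eth']$ and $\eth'^*=i[\Lambda,\eth]$. Substituting these,
\[
(\eth\eth^*+\eth^*\eth)-(\eth'\eth'^*+\eth'^*\eth')=\big[i(\eth\eth'+\eth'\eth),\Lambda\big]=[\Theta,\Lambda].
\]
Apply this to $u$ and take the inner product with $u$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We may assume $t<n$, since the groups vanish for $l>n$. Fix a K\"ahler form $\omega_0$ on $\Xb$.

\subsection{The Dolbeault complex on $\Xb$}\label{dolbeault}

Consider the smooth vector bundles
\[
\cK^k=\bigoplus_{r+s=k}\Omega^r_{\Xb}(\log D)\otimes\Lambda^{0,s}T^*\Xb\otimes G\otimes\cL\otimes B
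\]
on $\Xb$. By the ordinary Dolbeault lemma, the $k$-th cohomology of $\big(C^\infty(\Xb,\cK^\bullet),\db+\theta\big)$ is the sum over $p$ of the groups in Theorem \ref{main} with $l=k-n$. Over $X$, sections of $\cK^k$ are $k$-forms with values in $E\otimes\cL\otimes B$, and the differential is $\eth$.

Choose smooth hermitian metrics $|\cdot|_0$ on the $\cK^k$, and let $(\cdot,\cdot)_0$ be the inner product they define with the volume form $dV_0$ of $\omega_0$. The complex is elliptic because $\theta$ has order zero. By Hodge theory on the compact manifold $\Xb$, every class has a smooth representative $u$ with
\begin{equation}\label{harmonic}
\eth u=0,\qquad(\eth\phi,u)_0=0\quad\text{for all }\phi\in C^\infty(\Xb,\cK^{k-1}).
\end{equation}

\subsection{Construction of the metrics on the complement}

By hypothesis, we can choose smooth metrics on $\cL$ and $\cO_{\Xb}(D_j)$, with curvature forms $\omega_\cL$ and $\omega_j$, such that $\gamma=\omega_\cL+\sum\alpha_j\omega_j$ is semi-positive of rank at least $n-t$ everywhere. Call the first metric $h_\cL$. Rescale $\sigma_j$ so that $\tau_j=-\log|\sigma_j|^2\ge1$, and put $T=\prod_j\tau_j$. Let $\delta$ be as in Lemma \ref{growth}.

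\begin{prop}\label{metric}
There are $\eta\in(0,\delta)$, a smooth metric $h_B$ on $B$ and a K\"ahler form $\omega$ on $X$ such that:
\begin{enumerate}
\item the curvature form $\Theta$ of the metric $h=h_\cL h_B\,|\sigma|^{2\alpha+2\eta}\,T^\eta$ on $(\cL\otimes B)|_X$ satisfies $[\Theta,\Lambda]\ge\frac12$ on forms of degree $k>n+t$;
\item $\omega_0\lesssim\omega$, $|\de\tau_j|_\omega\lesssim\tau_j$, and $(X,\omega)$ has finite volume.
\end{enumerate}
\end{prop}

\begin{proof}
Let $0\le\gamma_1\le\dots\le\gamma_n$ be the eigenvalues of $\gamma$ with respect to $\omega_0$. By compactness, $m=\min_{\Xb}\gamma_{t+1}>0$. Pick $\eps>0$ with $(1+\eps)(t+n\eps/m)\le t+\frac12$. As $B$ is nef, it has a metric $h_B$ with curvature form $\omega_B\ge-\frac12\eps^2\omega_0$. Pick $\eta\in(0,\delta)$ so small that $\eta\sum_j(1-\tau_j^{-1})\omega_j\ge-\frac12\eps^2\omega_0$. Since $i\de\db\tau_j=\omega_j$ on $X$,
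\[
\Theta=\gamma+\omega_B+\eta\sum_j(1-\tau_j^{-1})\omega_j+\eta P,\qquad\text{where }P=\sum_j\frac{i\de\tau_j\wedge\db\tau_j}{\tau_j^2}\ge0.
\]
Define $\omega=\Theta+(\eps+\eps^2)\omega_0$. This form is closed, and
\[
\gamma+\eps\omega_0+\eta P\le\omega\lesssim\omega_0+P.
\]
The lower bound shows that $\omega$ is K\"ahler and gives the two estimates in (2). The upper bound shows that $\omega$ is locally dominated by a metric of Poincar\'e type, which has finite volume.

The lower bound also gives $\tr_\omega\omega_0\le\sum_\mu(\gamma_\mu+\eps)^{-1}\le t/\eps+n/m$. So by \eqref{linear}, on forms of degree $k\ge n+t+1$,
\[
[\Theta,\Lambda]=[\omega,\Lambda]-(\eps+\eps^2)[\omega_0,\Lambda]\ge k-n-(1+\eps)(t+n\eps/m)\ge\tfrac12.\qedhere
\]
\end{proof}

From now on, $|\cdot|$, $\|\cdot\|$, $L^2$ and $\eth^*$ refer to $h_E\otimes h$ and $\omega$ on $X$.

\subsection{Comparison of norms}

Here is the precise form of \eqref{sandwich}.

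\begin{prop}\label{compare}
Every $u\in C^\infty(\Xb,\cK^k)$ lies in $L^2$. There is a constant $C$ such that $\int_{\Xb}|w|_0\,dV_0\le C\|w\|$ for every $k$-form $w$ in $L^2$.
\end{prop}

\begin{proof}
By compactness, we may work on a relatively compact part of a chart in which $D=\{z_1\cdots z_c=0\}$. Put $\zeta_j=dz_j/z_j$ for $j\le c$ and $\zeta_j=dz_j$ for $j>c$. Let $(e_a)$ be a frame of $G\otimes\cL\otimes B$ and $(e_a^*)$ the dual frame. Lemma \ref{growth} with $\eps=\eta/2$ and the definition of $h$ give
\[
|e_a|\lesssim|\sigma|^{\eta/2}\,T^{\eta/2},\qquad|z_1\cdots z_c\,e_a^*|\lesssim|\sigma|^{\delta-\eta}.
\]
For $j\le c$, the form $\zeta_j$ differs by a smooth form from one of the $-\de\tau_i$. So Proposition \ref{metric}(2) gives $|\zeta_J\wedge d\bar z_K|\lesssim T$ for all $J,K$. A positive power of $|\sigma|$ times any power of $T$ is bounded. Since $0<\eta<\delta$, the forms
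\[
u_{aJK}=e_a\otimes\zeta_J\wedge d\bar z_K\qquad\text{and}\qquad v_{aJK}=z_1\cdots z_c\,e_a^*\otimes\zeta_{J^c}\wedge d\bar z_{K^c}
\]
are therefore bounded. Here $J^c$ and $K^c$ are the complements in $\{1,\dots,n\}$.

The $u_{aJK}$ with $|J|+|K|=k$ form a smooth frame of $\cK^k$, and the volume is finite. This proves the first claim. For the second, write $w=\sum w_{aJK}u_{aJK}$. Then
\[
w\wedge v_{aJK}=\pm\,w_{aJK}\,dz_1\wedge\dots\wedge dz_n\wedge d\bar z_1\wedge\dots\wedge d\bar z_n,
\]
so $|w_{aJK}|\,dV_0\lesssim|w|\,|v_{aJK}|\,dV_\omega\lesssim|w|\,dV_\omega$. Integrate, and use the Cauchy--Schwarz inequality and the finiteness of the volume.
\end{proof}

\subsection{Approximation by exact forms}

\begin{prop}\label{approx}
If $k>n+t$, then every $\eth$-closed $k$-form $u$ in $L^2$ is an $L^2$-limit of forms $\eth\phi_i$, with $\phi_i$ smooth and compactly supported in $X$.
\end{prop}

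\begin{proof}
Let $f$ be the component of $u$ orthogonal to the closure of the space of such forms $\eth\phi$. In the sense of distributions, $\eth^*f=0$ by orthogonality, and $\eth f=0$ because $u-f$ is a limit of closed forms. Hence $f$ is smooth on $X$, by ellipticity.

The function $\log T\ge0$ is proper on $X$ and has bounded gradient, by Proposition \ref{metric}(2). Take a smooth $\chi\colon\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\chi_R=\chi(R^{-1}\log T)$. Then $\chi_R$ has compact support in $X$, and $|\db\chi_R|\le C/R$. We have $\eth(\chi_Rf)=\db\chi_R\wedge f$ and $\eth^*(\chi_Rf)=-(\db\chi_R\wedge)^*f$. Lemma \ref{bochner} and Proposition \ref{metric}(1) now give
\[
\tfrac12\|\chi_Rf\|^2\le\|\eth(\chi_Rf)\|^2+\|\eth^*(\chi_Rf)\|^2\le2C^2R^{-2}\|f\|^2.
\]
Letting $R\to\infty$ yields $f=0$.
\end{proof}

\subsection{End of the proof}

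Let $k>n+t$ and let $u\in C^\infty(\Xb,\cK^k)$ satisfy \eqref{harmonic}. By Propositions \ref{compare} and \ref{approx}, there are smooth $\phi_i$ with compact support in $X$ such that $\|u-\eth\phi_i\|\to0$. Extended by zero, they are smooth sections of $\cK^{k-1}$ on $\Xb$. So \eqref{harmonic} and Proposition \ref{compare} give
\[
(u,u)_0=(u-\eth\phi_i,u)_0\le\sup_{\Xb}|u|_0\int_{\Xb}|u-\eth\phi_i|_0\,dV_0\le C\sup_{\Xb}|u|_0\;\|u-\eth\phi_i\|\longrightarrow0.
\]
Thus $u=0$, and Theorem \ref{main} follows by \S\ref{dolbeault}. \qed

\section{Proof of Saito's vanishing theorem}

One can obtain Theorem \ref{saito} from Theorem \ref{main} by the reduction in \cite[\S4]{Kim}. The direct argument below is shorter than that reduction. In this section, varieties are quasi-projective and sheaves are algebraic.

\subsection{Properties of Hodge modules}\label{facts}

We use left $\mathcal D$-modules, with $F_p=F^{-p}$ for a variation of Hodge structures. If $Z$ is smooth of dimension $n$ and $\cM\in\MHM(Z)$, then
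\[
\gr_p\DR_Z(\cM)=\big[\gr_p\cM\to\Omega^1_Z\otimes\gr_{p+1}\cM\to\cdots\to\Omega_Z^n\otimes\gr_{p+n}\cM\big]
\]
is a complex of coherent sheaves in degrees $-n,\dots,0$. For singular $Z$ one computes it in a smooth ambient variety, and the result is a well-defined object of $D^b_{\mathrm{coh}}(Z)$ \cite[Lemma 7.3]{Sch16}. Taking total complexes makes $\gr_p\DR_Z$ a triangulated functor on $D^b\MHM(Z)$. We need the following foundational facts, none of which relies on Theorem \ref{saito}.

\begin{enumerate}
\item[(H1)] The functors $f_*$, $f_!$, $f^*$ on constructible complexes lift to $D^b\MHM$, compatibly with composition and base change, and $f_!=f_*$ for proper $f$. For complementary open and closed immersions $j$ and $i$, there is a distinguished triangle $j_!j^*\cN\to\cN\to i_*i^*\cN\to$. The forgetful functor to perverse sheaves is exact and faithful \cite[Theorem 0.1, \S4.4]{Sai90}.
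\item[(H2)] For projective $f\colon Y\to Z$ we have $\mathbf Rf_*\circ\gr_p\DR_Y\simeq\gr_p\DR_Z\circ f_*$. This is the direct image theorem \cite[2.3.7]{Sai88}, \cite[Theorem 2.14]{Sai90}.
\item[(H3)] If $\pi\colon Y\to Z$ is smooth of relative dimension one and $\cM\in\MHM(Z)$, then $\pi^*\cM[1]\in\MHM(Y)$. For smooth $Z$, its filtered $\mathcal D$-module is the $\cO$-module pull-back of $(\cM,F_\bullet)$ with the induced connection \cite[2.26, \S4.4]{Sai90}.
\item[(H4)] If $f$ has finite fibers, then $f_!$ sends perverse sheaves to complexes with no perverse cohomology in positive degrees \cite[2.2.5, 4.2.4]{BBD}.
\end{enumerate}

\subsection{Two lemmas}

\begin{lemm}\label{local}
Let $g\colon Y\to\mathbb A^e$ be projective, and let $j\colon U\to Y$ be an open immersion such that $g\circ j$ has finite fibers. For every $\cN\in\MHM(U)$,
\[
\HH^l\big(Y,\gr_p\DR_Y(j_!\cN)\big)=0\qquad\text{for all }l>0,\ p\in\mathbb Z.
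\]
\end{lemm}

\begin{proof}
By (H1) and (H4), $g_*j_!\cN=(g\circ j)_!\cN$ is represented by a complex of mixed Hodge modules in degrees $\le0$. Its graded de Rham complex is then a complex of coherent sheaves on $\mathbb A^e$ in degrees $\le0$, so it has no hypercohomology in positive degrees. Now apply (H2).
\end{proof}

Let $X$, $\cL$, $\cM$ be as in Theorem \ref{saito}, and put
\[
K_p=\gr_p\DR_X(\cM),\qquad \pi\colon Y=\mathbf{Spec}_X\bigoplus_{k\ge0}\cL^k\to X,\qquad\cN=\pi^*\cM[1].
\]

\begin{lemm}\label{graded}
There is a decomposition $\HH^l(Y,\gr_p\DR_Y\cN)=\bigoplus_{k\ge0}V^l_{p,k}$ in which $V^l_{p,0}\simeq\HH^{l+1}(X,K_p)$, and $V^l_{p,1}$ fits into an exact sequence
\[
V^l_{p,1}\to\HH^l(X,K_{p+1}\otimes\cL)\to\HH^{l+2}(X,K_p\otimes\cL).
\]
\end{lemm}

\begin{proof}
This lemma does not use ampleness. Writing $\cL$ as a quotient of two very ample line bundles, we embed $X$ in some $\mathbb P^a\times\mathbb P^b$ so that $\cL=\cO(1,-1)|_X$. By base change and (H2), we may replace $X$ by this product. So assume that $X$ is smooth, of dimension $n$.

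As $\pi$ is affine, we may compute with $\pi_*\gr_p\DR_Y\cN$. By (H3), this complex has the term $\pi_*\Omega^r_Y\otimes\gr_{p+r}\cM$ in degree $r-n-1$. Its differential is wedge product on the left with the Higgs field $\gr_\bullet\cM\to\Omega^1_X\otimes\gr_{\bullet+1}\cM$.

The scaling action on $Y$ gives a grading $\pi_*\Omega_Y^r=\bigoplus_{k\ge0}\Omega^r_{(k)}$. A local generator $y$ of $\cL$ is a fiber coordinate on $Y$, and both $y$ and $dy$ have weight one. Thus $\Omega^r_{(0)}=\Omega^r_X$, and there is an exact sequence
\[
0\to\Omega^r_X\otimes\cL\to\Omega^r_{(1)}\to\Omega^{r-1}_X\otimes\cL\to0,
\]
whose second map is $y\,\xi+\xi'\wedge dy\mapsto\xi'\otimes y$. The grading and this sequence are compatible with wedge product on the left by forms on $X$. Hence the complex splits as $\bigoplus_{k\ge0}C_{p,k}$, where $C_{p,0}\simeq K_p[1]$ and
\[
0\to K_p\otimes\cL[1]\to C_{p,1}\to K_{p+1}\otimes\cL\to0
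\]
is exact. Take $V^l_{p,k}=\HH^l(X,C_{p,k})$.
\end{proof}

\subsection{Proof of Theorem \ref{saito}}

Let $i\colon X\to Y$ be the zero section and $j\colon U\to Y$ its complement. Choose sections $s_1,\dots,s_e$ of some power $\cL^m$, $m\geq1$, that embed $X$ in $\mathbb P^{e-1}$. They are functions on $Y$, so they define $g\colon Y\to\mathbb A^e$.

Locally on $X$, some $s_a$ is a unit times $y^m$. Hence $(\pi,g)\colon Y\to X\times\mathbb A^e$ is finite, and $g$ is projective. For $u\in U$, the vector $g(u)$ is nonzero and its class in $\mathbb P^{e-1}$ is $\pi(u)$. So $g|_U$ has finite fibers, and Lemma \ref{local} applies to $j^*\cN$.

Since $\pi\circ i=\mathrm{id}$, the triangle in (H1) reads $j_!j^*\cN\to\cN\to i_*\cM[1]\to$. By Lemma \ref{local} and (H2), for $l>0$ it gives an injection
\[
\bigoplus_{k\ge0}V^l_{p,k}=\HH^l(Y,\gr_p\DR_Y\cN)\hookrightarrow\HH^{l+1}(X,K_p).
\]
The target is finite-dimensional, and by Lemma \ref{graded} the summand $V^l_{p,0}$ already has the same dimension. Therefore $V^l_{p,1}=0$. The exact sequence in Lemma \ref{graded} then gives injections
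\[
\HH^l(X,K_{p+1}\otimes\cL)\hookrightarrow\HH^{l+2}(X,K_p\otimes\cL)\hookrightarrow\HH^{l+4}(X,K_{p-1}\otimes\cL)\hookrightarrow\cdots
\]
for all $l>0$ and all $p$. Every $K_p$ lies in degrees $\le0$, so these groups are zero once the degree exceeds $\dim X$. Hence they are all zero. \qed

\subsection{Complex Hodge modules}

The rational structure entered only through the use of perverse sheaves in (H1) and (H4). The de Rham complex of the underlying regular holonomic $\mathcal D$-module serves equally well there. The proof therefore applies without change to the complex mixed Hodge modules of \cite{SS} and \cite[\S7.1]{DV22}, the setting of \cite[\S4.4]{Kim}, which have the same formalism (H1)--(H3).

\end{document}
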